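\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HHH}{\mathrm{HH}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ainfty}{\A_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
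\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Truncated Hochschild cochains give non-Fourier-Mukai functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K\"ung's criterion for the functor $\Psi_\eta$ attached to a Hochschild class on a smooth hypersurface to be non-Fourier-Mukai, and of its application to odd dimensional quadrics.

We write the functor down by a formula on complexes. The cochains in this formula are chosen in a truncated Hochschild complex, where they exist and are unique up to boundaries for dimension reasons. This replaces Neeman's extension theorem. Once the formula is available, a chase in a double complex replaces the $\Ainfty$ obstruction theory, and Bott vanishing supplies the required class on a quadric.
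\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Results}

Most functors that one meets between derived categories of coherent sheaves are described by a single object on a product.

\begin{definition}
Let $X,Y$ be smooth projective and let $q_X,q_Y$ be the projections from $Y\times X$. For $K\in\D^b(Y\times X)$ put $\Phi_K:=\mathrm{R}q_{Y*}(K\otimes^{\mathrm L}q_X^*(-))$. The functors $\D^b(X)\to\D^b(Y)$ isomorphic to some $\Phi_K$ are called Fourier-Mukai.
\end{definition}

Orlov \cite{Orlov} proved that fully faithful exact functors are Fourier-Mukai, and Bondal, Larsen and Lunts \cite{BLL} conjectured the same for all exact functors. The first counterexample is due to Rizzardo, Van den Bergh and Neeman \cite{RVN}. It is a functor $\Psi_\eta$ built from a Hochschild class $\eta$ on a three dimensional quadric. Further examples were found by Vologodsky \cite{Vologodsky} in positive characteristic and by Raedschelders, Rizzardo and Van den Bergh \cite{RRV}.

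K\"ung extended the argument of \cite{RVN} to hypersurfaces $X\subset\PP^{n+1}$ of any degree and any dimension $n\geq3$. His main theorem \cite[Theorem~5.9]{Kueng} says that $\Psi_\eta$ is well-defined, and is not Fourier-Mukai whenever $\eta$ is detected by an equivariant object $G$ satisfying two vanishing conditions. It has the following consequence.

\begin{theorem*}[{\cite[\S5.3]{Kueng}}]
For every smooth quadric $Q\subset\PP^{2k}$ with $k\geq2$ there is an exact functor
$$\Psi_\eta:\D^b(Q)\to\D^b(\PP^{2k})$$
which is not Fourier-Mukai.
\end{theorem*}

We give a new proof of both results, as Theorems~\ref{main} and~\ref{quadric}, including the construction of the functor. The proof allows $G$ to be a complex, as the statement in \cite{Kueng} does, whereas the argument given there uses that $G$ is a sheaf.

Two later papers are related. In \cite{Kueng2} K\"ung replaces $G$ by the category of injectives. This gives results for quasi-coherent sheaves, and for coherent sheaves under a continuity assumption, but it still rests on the construction and the obstruction theory of \cite{RVN}. Canonaco and Ornaghi \cite{CO} avoid $\Ainfty$ methods and obtain non-Fourier-Mukai functors between $\D^b(\PP^2)$ and $\D^b(\PP^1)$, and from other sources with a suitable exceptional triple. They use a classification of the distinguished triangles in the derived category of the $A_3$ quiver, two non-isomorphic octahedra, and strong uniqueness of enhancements. Their functors are of a different kind, and their method does not address $\Psi_\eta$.

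\subsection{Proof strategy}

The functor $\Psi_\eta$ is a composition
$$\D^b(X)\xrightarrow{L}\D_\infty(\X_\eta)\xrightarrow{\widetilde f_*}\D(\Y),$$
where $\X$ and $\Y$ are linear categories modelling $X$ and $\PP^{n+1}$, and $\X_\eta$ is the deformation of $\X$ along $\eta$. The proof in \cite{RVN,Kueng} has three long parts, which we replace as follows.
\begin{enumerate}
\item There $L$ is obtained from Brown representability and the extension theorem in Neeman's appendix to \cite{RVN}. We instead lift a complex $U$ by choosing a primitive of the cocycle which $\eta$ induces on $U$. The key point is to look for primitives in a Hochschild complex with \emph{truncated} coefficients. This complex has no cohomology in the three degrees that matter, so the lifts exist and are functorial. The same count for the upper triangular endomorphisms of a cone gives exactness.
\item There a kernel is excluded by an obstruction theory for lifting algebra actions to $\Ainfty$-modules, and by computing the negative self-extensions of $L(G)$. We instead compare two upper triangular matrices. A kernel makes the off-diagonal entries of $\Psi_\eta$ into commutators, and a chase in a double complex then shows that $G$ does not detect $\eta$.
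\item There $\eta$ is found by computing twisted Hodge diamonds. For quadrics Bott vanishing is enough.
\end{enumerate}

The definition of $\Psi_\eta$, the notion of colift and the idea of testing a functor on an equivariant tilting bundle are from \cite{RVN}. The hypotheses of Theorem~\ref{main} and the twist used for quadrics are from \cite{Kueng}. The class $\partial l_2$ in our chase plays the part of the obstruction $o_3$ of those papers. To our knowledge the truncation argument is new.

Apart from standard facts, we use only the dictionary between sheaves and $\X$-modules (Proposition~\ref{dictionary}), which is needed to state what $\Psi_\eta$ is, and Kapranov's exceptional sequence.

\section*{Notation}

Everything is linear over a field $\kk$ of characteristic zero. We write $\D^b(X)=\D^b(\coh X)$. For an algebra $\Gamma$, we write $\coh(X)_\Gamma$ for the category of coherent sheaves with a $\Gamma$-action. All $\Ainfty$-structures are strictly unital and Hochschild cochains are normalized. Restriction of modules or cochains along a functor $g$ is denoted by $g_*$.

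Throughout, $f:X\hookrightarrow Y=\PP^{n+1}$ is a smooth hypersurface of degree $d$ and dimension $n\geq3$, and $p\in\mathbb Z$. We fix
$$\eta\in\HHH^{n+3}(X,\OO_X(p))=\Ext^{n+3}_{X\times X}(\Delta_*\OO_X,\Delta_*\OO_X(p))$$
such that $f_*\eta=0$ in $\HHH^{n+3}(Y,f_*\OO_X(p))$. The letters $U,V,W$ denote bounded complexes of coherent sheaves on $X$, and $F,F'$ denote coherent sheaves on $X$.

\section{Preliminaries: Sheaves, Modules and Cochains}

\subsection{Sheaves as Modules}

For $G\in\D^b(\coh(X)_\Gamma)$ and $K\in\D^b(X\times X)$ the object $\Phi_K(G)$ is again $\Gamma$-equivariant. The action of the functor $K\mapsto\Phi_K(G)$ on morphisms gives the equivariant characteristic morphism
$$c_{G,\Gamma}:\HHH^*(X,\OO_X(p))\to\Ext^*_{\coh(X)_\Gamma}(G,G(p)).$$

Choose a finite affine cover $Y=\bigcup Y_i$. For a non-empty set of indices $I$ put $Y_I=\bigcap_{i\in I}Y_i$ and $X_I=X\cap Y_I$. These sets $I$ are the objects of two linear categories $\X$ and $\Y$. The morphism spaces, and an $\X$-bimodule $\M$, are given by
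$$\X(I,J)=\OO_X(X_J),\qquad\Y(I,J)=\OO_Y(Y_J),\qquad\M(I,J)=\OO_X(p)(X_J)$$
for $I\subset J$, and are zero otherwise. Restriction of functions is a functor $f:\Y\to\X$. A sheaf $F$ defines the $\X$-module $wF:J\mapsto F(X_J)$, and similarly on $Y$. The functor $w$ is exact and commutes with $f_*$. The bimodule $\M$ is invertible, and $\M\otimes_\X wF=w(F(p))$.

\begin{proposition}[{\cite{LV}, \cite[\S9]{RVN}}]\label{dictionary}
Let $\Gamma$ be a finite-dimensional algebra, for instance $\kk$.
\begin{enumerate}
\item The functor $w:\D^b(\coh(X)_\Gamma)\to\D(\X\otimes\Gamma)$ is fully faithful, and likewise for $Y$.
\item There are isomorphisms $\HHH^*(X,\OO_X(p))\cong\HHH^*(\X,\M)$ and $\HHH^*(Y,f_*\OO_X(p))\cong\HHH^*(\Y,\M)$. Under them $f_*$ is restriction of cochains and $w(c_{G,\Gamma}(\eta))=\eta\otimes^{\mathrm L}_\X wG$.
\end{enumerate}
\end{proposition}

We usually omit $w$, and we represent $\eta$ by a cocycle in $\CC^{n+3}(\X,\M)$. As $X$ and $Y$ are smooth,
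\begin{equation}\label{vanishing}
\begin{aligned}
\HHH^j(\X,\Hom_\kk(F,F'))&=\Ext^j_X(F,F')=0&&\text{for }j>n,\\
\HHH^j(\Y,\Hom_\kk(F,F'))&=\Ext^j_Y(f_*F,f_*F')=0&&\text{for }j>n+1.
\end{aligned}
\end{equation}
Here $\Hom_\kk(F,F')$ is the bimodule $(I,J)\mapsto\Hom_\kk(F(X_I),F'(X_J))$.

\subsection{The Deformation and its Modules}

We recall the definition of $\Ainfty$-modules \cite{Keller,Lefevre} in a form that fixes the signs. Let $\A$ be an $\Ainfty$-category and $(\BB\A,b)$ its bar construction, including the empty words. Let $N,N'$ be families of graded vector spaces indexed by the objects. A cochain from $N$ to $N'$ is a family of graded maps $\BB\A(I,J)\to\Hom_\kk(N(I),N'(J))$, and cochains are multiplied by convolution. A module structure on $N$ is a cochain $\mu_N$ of degree $1$ with $\mu_N\mu_N+\mu_N\circ b=0$. Modules form a dg-category with differential
$$\dd\phi=\mu_{N'}\phi-(-1)^{|\phi|}(\phi\mu_N+\phi\circ b).$$
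In its homotopy category $\D_\infty(\A)$ quasi-isomorphisms are invertible, and every module is isomorphic to a minimal one. If $\A$ is a linear category then $\D_\infty(\A)\cong\D(\A)$, and the morphism complex between two complexes of $\A$-modules is the Hochschild complex $\CC^*(\A,\Hom_\kk(N,N'))$.

\begin{definition}[\cite{RVN}]
The $\Ainfty$-category $\X_\eta$ is the square-zero extension $\X\oplus\M[n+1]$, with $\eta$ added to $b$ as an operation of arity $n+3$. We denote the projection by $\pi:\X_\eta\to\X$, and use it to regard modules and cochains over $\X$ as modules and cochains over $\X_\eta$.
\end{definition}

An $\Ainfty$-functor $\widetilde f:\Y\to\X_\eta$ with $\pi\widetilde f=f$ has, for degree reasons, a single higher component $\xi\in\CC^{n+2}(\Y,\M)$. The functor equation says that the coboundary of $\xi$ is $f_*\eta$, up to sign. So $\widetilde f$ exists, and we fix any choice of it.

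Let $T$ be the dg-functor $\M^{-1}[-n-1]\otimes_\X-$, so that $TU=U(-p)[-n-1]$. For a map $u$ we also write $u$ for $Tu$. Put
$$\cH(U,V)=\Hom_\kk(TU,V),\qquad\CC_\X(U,V)=\CC^*(\X,\cH(U,V)),$$
and define $\CC_\Y(U,V)$ in the same way. By Proposition~\ref{dictionary},
\begin{equation}\label{ext}
\HH^j\CC_\X(U,V)=\Ext_X^{n+1+j}(U(-p),V),\qquad\HH^j\CC_\Y(U,V)=\Ext_Y^{n+1+j}(f_*U(-p),f_*V).
\end{equation}

The pairing of $\M$ with $\M^{-1}$ is a morphism of complexes of bimodules $e_U:\M[n+1]\to\cH(U,U)$. So a Hochschild $m$-cochain $\theta$ with values in $\M$ gives a cochain $\theta_U:=e_U\circ\theta$ of degree $m-n-1$ from $TU$ to $U$, which is closed if $\theta$ is. We also view $e_U$ itself as a cochain of degree $1$ over $\X_\eta$, supported on the words consisting of one letter from $\M$. Both $e$ and $\theta$ commute, in the graded sense, with all graded $\X$-linear maps $U\to V$. Moreover
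\begin{equation}\label{de}
\dd e_U=\eta_U,\qquad\widetilde f_*e_U=\xi_U.
\end{equation}
Indeed, the terms of $\dd e_U$ not involving $\eta$ cancel because $e_U$ is a morphism of complexes of bimodules, and the second equation holds by definition.

\begin{definition}
Work over $\X_\eta$ or over $\Y$. For a cocycle $z$ of degree $1$ from $TU$ to $U$, let $N(z)$ be the module $U\oplus TU$ with the structure $\mu$ below. For a chain map $u:U\to V$ and a cochain $h$ of degree $0$ from $TU$ to $V$, let $\langle u,h\rangle$ be the second matrix:
$$\mu=\begin{pmatrix}\mu_U&z\\0&\mu_{TU}\end{pmatrix},\qquad\langle u,h\rangle=\begin{pmatrix}u&h\\0&u\end{pmatrix}.$$
\end{definition}

Multiplying matrices shows that
\begin{equation}\label{closed}
\langle u,h\rangle:N(z)\to N(z')\text{ is closed}\iff\dd h=uz-z'u,
\end{equation}
and that adding a boundary to $h$ does not change its homotopy class.

\begin{remark}\label{degrees}
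For sheaves, $\Hom_\kk(F\oplus TF,F'\oplus TF')$ has its diagonal in degree $0$, its upper right corner in degree $-n-1$ and its lower left corner in degree $n+1$. In the bar construction a letter from $\X$ or $\Y$ has degree $-1$, and a letter from $\M$ has degree $-n-2$. Hence cochains of degree at most $1$ are upper triangular, and their entries are supported on the following words.
\begin{center}
\begin{tabular}{c|l|l}
degree&diagonal&upper right corner\\\hline
$1$&one letter from $\X$ or $\Y$&$n+2$ letters from $\X$ or $\Y$, or one from $\M$\\
$0$&the empty word&$n+1$ letters from $\X$ or $\Y$\\
$-1$&none&$n$ letters from $\X$ or $\Y$
\end{tabular}
\end{center}
\end{remark}

\section{Truncated cochains give an exact functor}

In this section we construct $L$, prove that it is exact, and compare it with the functor used in \cite{RVN,Kueng}.

\subsection{Lifting Complexes and Chain Maps}

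\begin{definition}
Let $\tau=\tau_{\leq-n-1}$ be the canonical truncation. A cochain is \emph{small} if it lies in the subcomplex
$$\CC^\tau_\X(U,V):=\CC^*(\X,\tau\cH(U,V))\subset\CC_\X(U,V),$$
or in the analogous subcomplex $\CC^\tau_\Y(U,V)$.
\end{definition}

Composition with chain maps preserves small cochains. Every $\theta_U$ is small, because $e_U$ factors through $\tau\cH(U,U)$. Between sheaves all cochains are small.

\begin{lemma}\label{small}
We have $\HH^j\CC^\tau_\X(U,V)=0$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Since $\kk$ is a field,
\begin{equation}\label{kuenneth}
\HH^q\cH(U,V)=\bigoplus_i\Hom_\kk(\HH^i(TU),\HH^{i+q}(V)).
\end{equation}
By \eqref{vanishing} these bimodules have no Hochschild cohomology above degree $n$. The bounded complex $\tau\cH(U,V)$ has cohomology only in degrees $q\leq-n-1$. So its Hochschild cohomology lies in degrees at most $n+(-n-1)=-1$.
\end{proof}

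\begin{construction}\label{constructionL}
A \emph{primitive} for $U$ is a small cochain $\kappa\in\CC^1_\X(U,U)$ with $\dd\kappa=-\eta_U$. Primitives exist by Lemma~\ref{small}. By \eqref{de} we may put
$$L(U,\kappa):=N(e_U+\kappa)\in\D_\infty(\X_\eta).$$
Let $u:U\to V$ be a chain map and let $\kappa_U,\kappa_V$ be primitives. Then $u\kappa_U-\kappa_Vu$ is a small cocycle of degree $1$. By Lemma~\ref{small} there is a small cochain $h_u$, unique up to a boundary, with
\begin{equation}\label{h}
\dd h_u=u\kappa_U-\kappa_Vu.
\end{equation}
By \eqref{closed} we get a well-defined morphism $L(u):=\langle u,h_u\rangle$ in $\D_\infty(\X_\eta)$.

Equation \eqref{h} is linear in the pair $(u,h_u)$, and it is solved by $h_{\mathrm{id}}=0$ and by $h_{vu}=vh_u+h_vu$. So $L$ is a linear functor on the category whose objects are the pairs $(U,\kappa)$ and whose morphisms are all chain maps. This category is equivalent to the category of bounded complexes. If $u$ is a quasi-isomorphism then so is $\langle u,h_u\rangle$. Hence $L$ descends to a linear functor
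$$L:\D^b(X)\to\D_\infty(\X_\eta).$$
\end{construction}

\subsection{Exactness}

\begin{proposition}\label{exact}
The functor $L$ is exact.
\end{proposition}
\begin{proof}
Let $\sigma:U[1]\to U$ be the canonical closed isomorphism of degree $1$. If $\kappa$ is a primitive for $U$, then $\kappa[1]:=-\sigma^{-1}\kappa\sigma$ is one for $U[1]$, and $L(U[1],\kappa[1])=L(U,\kappa)[1]$. This identification is natural, as we may take $h_{u[1]}=\sigma^{-1}h_u\sigma$.

Let $W=V\oplus U[1]$ be the cone of a chain map $u:U\to V$. Let $\cE\subset\cH(W,W)$ be the subcomplex of upper triangular maps, that is, of the maps sending $TV$ to $V$. We claim that
\begin{equation}\label{triangular}
\HHH^2(\X,\tau\cE)=0.
\end{equation}
Projecting $\cE$ to its diagonal gives a long exact sequence whose connecting maps are, up to sign,
$$\delta^q:\HH^q\cH(U,U)\oplus\HH^q\cH(V,V)\to\HH^q\cH(U,V),\qquad(x,y)\mapsto ux-yu.$$
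So $\HH^q\cE$ is an extension of $\ker\delta^q$ by $\coker\delta^{q-1}$. By \eqref{kuenneth} and the exactness of $\Hom_\kk$,
$$\coker\delta^q=\bigoplus_i\Hom_\kk(\ker\HH^i(Tu),\coker\HH^{i+q}(u)).$$
Thus by \eqref{vanishing} the source, the target and the cokernel of $\delta^q$ have no Hochschild cohomology above degree $n$. It follows that the image has none above $n+1$, and the kernel has none above $n+2$. Hence $\HH^q\cE$ has none above $n+2$, and $\tau\cE$ has none above $(n+2)+(-n-1)=1$. This proves \eqref{triangular}.

The cocycle $\eta_W$ is diagonal, so by \eqref{triangular} there is a primitive for $W$ with values in $\tau\cE$. Write it as
$$\kappa_W=\begin{pmatrix}\kappa_V&h\sigma\\0&\kappa_U[1]\end{pmatrix}.$$
The cochains $\kappa_U$ and $\kappa_V$ are small, as projection to the diagonal is a chain map. The values of $h\sigma$ have degree at most $-n-1$, so those of $h$ have degree at most $-n-2$, and $h$ is small too. The three entries of the equation $\dd\kappa_W=-\eta_W$ say that $\kappa_U$ and $\kappa_V$ are primitives and that $h$ solves \eqref{h}.

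With these choices $L(W,\kappa_W)$ is equal to the cone of $\langle u,h\rangle$. The maps $V\to W\to U[1]$ commute with the primitives, so they can be lifted with zero off-diagonal entry. Their lifts are then the inclusion into this cone and the projection from it. So $L$ sends the standard triangle of $u$ to the standard triangle of $\langle u,h\rangle$. Every distinguished triangle in $\D^b(X)$ is isomorphic to a standard one.
\end{proof}

\subsection{Comparison with the earlier Construction}

Let $\pi^!=\RHom_{\X_\eta}(\X,-)$ be the right adjoint of $\pi_*$. The definition of $\Psi_\eta$ in \cite[Proposition~5.5, Construction~5.7]{Kueng} starts from an exact functor $L'$ with $\pi^!L'\cong w$. (It is written there over the dg-hull of $\X_\eta$, which has an equivalent derived category.) The next proposition is used only to show that our proof covers every such functor.

\begin{proposition}\label{comparison}
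We have $\pi^!L\cong w$. Conversely, let $L':\D^b(X)\to\D_\infty(\X_\eta)$ be any functor with $\pi^!L'\cong w$. Then $L'$ and $L$ have isomorphic restrictions to $\coh X$.
\end{proposition}
\begin{proof}
Let $N\in\D_\infty(\X_\eta)$ and $P=\pi^!N$. Applying $\RHom_{\X_\eta}(-,N)$ to $\M[n+1]\to\X_\eta\to\X$ gives a natural triangle
\begin{equation}\label{triangle}
\pi_*P\to N\to\pi_*TP\to\pi_*P[1]
\end{equation}
and hence exact sequences
$$\HH^{i-1}N\to\M^{-1}\otimes\HH^{i-n-2}P\to\HH^iP\to\HH^iN\to\M^{-1}\otimes\HH^{i-n-1}P.$$
If $N$ has no cohomology in negative degrees then neither has $P$, since $\X_\eta$ lies in degrees $\leq0$. In that case $\HH^0P=\HH^0N$, and for $i=n+1$ the last map is adjoint to the action $\M\otimes\HH^{n+1}N\to\HH^0N$.

Call $N$ a \emph{colift} of $F$ if $\HH^*N=F\oplus TF$, with $\M$ acting through $e_F$. If $P\cong F$, the sequences show that $N$ is a colift of $F$, in a natural way. Conversely let $N$ be a colift of $F$. Then $\HH^iP=0$ for all $i\geq1$ by induction on $i$, because the first map in the sequence is surjective and the last is injective. So $P\cong F$.

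The inclusions $\pi_*U\to L(U)$ give a morphism of exact functors $w\to\pi^!L$. It is invertible on sheaves, because $L(F)$ is a colift of $F$. Hence it is invertible on $\D^b(X)$.

Finally, replace each $L'(F)$ by a minimal model. It is a colift of $F$, so by Remark~\ref{degrees} it equals $N(e_F+\kappa)$ for some $\kappa\in\CC^1_\X(F,F)$. For the same reason $L'(u)$ has the form $\langle u,h\rangle$ for every map of sheaves $u$. By \eqref{de} and \eqref{closed}, $\kappa$ is a primitive and $h$ solves \eqref{h}. So on sheaves $L'$ is given by Construction~\ref{constructionL}.
\end{proof}

\section{Nonzero characteristic classes give non-Fourier-Mukai functors}

We now define $\Psi_\eta$, prove K\"ung's criterion, and check its hypotheses for quadrics.

\subsection{The candidate Functors}

\begin{construction}
Let $L':\D^b(X)\to\D_\infty(\X_\eta)$ be an exact functor with $\pi^!L'\cong w$. By Propositions~\ref{exact} and~\ref{comparison} we may take $L'=L$. By \eqref{triangle}, $\widetilde f_*L'(U)$ is an extension of $f_*TU$ by $f_*U$. So it lies in the essential image of the fully faithful exact functor $w:\D^b(Y)\to\D(\Y)$, and we obtain an exact functor
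$$\Psi_\eta:=\widetilde f_*L':\D^b(X)\to\D^b(Y).$$
\end{construction}

By Proposition~\ref{comparison} and \eqref{de}, this functor is given on sheaves by
\begin{equation}\label{psi}
\Psi_\eta(F,\kappa)=N(\xi_F+f_*\kappa),\qquad\Psi_\eta(u)=\langle u,f_*h_u\rangle.
\end{equation}
For $L'=L$ the same formula holds for all complexes.

\begin{theorem}\label{main}
Let $f:X\hookrightarrow\PP^{n+1}$ be a smooth hypersurface of degree $d$ and dimension $n\geq3$, and let $\eta\in\HHH^{n+3}(X,\OO_X(p))$ satisfy $f_*\eta=0$. Suppose that an algebra $\Gamma$ and an object $G\in\D^b(\coh(X)_\Gamma)$ satisfy
\begin{align}
&c_{G,\Gamma}(\eta)\neq0,\tag{I}\label{I}\\
&\Ext^i_X(G,G(p))=0\quad\text{for }i\neq n,\tag{II}\label{II}\\
&\Ext^{n-1}_X(G,G(p+d))=\Ext^{n-2}_X(G,G(p+d))=0.\tag{III}\label{III}
\end{align}
Then the exact functor $\Psi_\eta:\D^b(X)\to\D^b(\PP^{n+1})$ is well-defined, and it is not Fourier-Mukai for any choice of $L'$ and $\widetilde f$.
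\end{theorem}

\subsection{Proving Theorem~\ref{main}}

It remains to exclude a kernel. In this subsection we assume that $\Psi_\eta$ and some $\Phi_K$ have isomorphic restrictions to $\coh X$. We first bring $\Phi_K$ into the form \eqref{psi}.

\begin{lemma}\label{kernel}
There is a cocycle $\zeta\in\CC^{n+2}(\Y,\M)$ such that on $\coh X$ the functor $\Phi_K$ is isomorphic to $F\mapsto N(\zeta_F)$, $u\mapsto\langle u,0\rangle$.
\end{lemma}
\begin{proof}
As in \cite{CS,Rizzardo}, the functor determines the cohomology sheaves of $K$. Indeed, for $m\gg0$ Serre vanishing gives
$$\HH^i\Phi_K(\OO_X(m))=q_{Y*}(\HH^i(K)\otimes q_X^*\OO_X(m)),$$
compatibly with all maps $\OO_X(m)\to\OO_X(m')$, and a coherent sheaf on $Y\times X$ is determined by the tail of this graded module. Comparing with \eqref{psi}, we see that $\HH^0(K)$ and $\HH^{n+1}(K)$ are the sheaves $\OO_X$ and $\OO_X(-p)$ on the graph of $f$, and that all other $\HH^i(K)$ vanish.

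Represent $K$ by a bounded complex of vector bundles. Define a complex of $\Y$-$\X$-bimodules by $\cK(I,J)=K(Y_J\times X_J)$ for $I\subset J$, and zero otherwise. Since
$$\cK(-,J)=K(Y_J\times X_J)\otimes_{\OO_X(X_J)}\X(-,J),$$
its terms are flat over $\X$. If $\cI$ is a quasi-coherent injective resolution of $K\otimes q_X^*F$, we have maps
$$(\cK\otimes_\X F)(J)=(K\otimes q_X^*F)(Y_J\times X_J)\longrightarrow\cI(Y_J\times X_J)\longleftarrow\cI(Y_J\times X).$$
The first is a quasi-isomorphism because $Y_J\times X_J$ is affine. The second is one because the cohomology of $\cI$ is supported on the graph. So $w\Phi_K(F)\cong\cK\otimes^{\mathrm L}_\X F$, naturally in $F$.

The cohomology of $\cK$ is $\X$ in degree $0$ and $\M^{-1}$ in degree $n+1$. Let $\cP$ be the bar resolution of $\Y$. Then $\cP\otimes_\Y\M^{-1}$ is a projective resolution of the $\Y$-$\X$-bimodule $\M^{-1}$. So $\cK$ is quasi-isomorphic to the cone of a chain map
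$$\cP\otimes_\Y\M^{-1}[-n-2]\to\X.$$
As $\Hom_{\X^\op}(\M^{-1},\X)=\M$, such a map is a cocycle $\zeta\in\CC^{n+2}(\Y,\M)$. The terms of the cone are projective over $\X$. Tensoring it with $F$ gives the cone of the map $\cP\otimes_\Y TF[-1]\to F$ defined by $\zeta_F$, up to a sign which we absorb into $\zeta$. The natural $\Ainfty$-quasi-isomorphism $TF\to\cP\otimes_\Y TF$ identifies $N(\zeta_F)$ with this cone.
\end{proof}

Comparing the two formulas shows that the cochains $h_u$ become commutators over $\Y$.

\begin{lemma}\label{inner}
For every pair $(U,\kappa)$ there is a $\beta\in\CC^0_\Y(U,U)$ such that $f_*h_u-(u\beta-\beta u)$ is a boundary for all chain maps $u:U\to U$.
\end{lemma}
\begin{proof}
We start with sheaves. By \eqref{psi} and Lemma~\ref{kernel} there are isomorphisms $N(\xi_F+f_*\kappa)\to N(\zeta_F)$, natural in $(F,\kappa)$. By Remark~\ref{degrees} they are upper triangular. Their diagonal entries are natural automorphisms of $F$ and of $F(-p)$. So they are scalars independent of $F$, because the centre of $\coh X$ is $\HH^0(X,\OO_X)=\kk$. After composing with a diagonal matrix and rescaling $\zeta$, the isomorphisms have the form $\langle1,\beta\rangle$. Now \eqref{closed} and naturality give
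\begin{equation}\label{beta}
\dd\beta=f_*\kappa+\xi_F-\zeta_F,\qquad f_*h_u+\beta u-u\beta\text{ is a boundary}.
\end{equation}
For the second statement we use that homotopies are strictly upper triangular, again by Remark~\ref{degrees}.

Now let $U$ be a complex. By \eqref{kuenneth}, projecting $\tau\cH(U,U)$ to its cohomology in degree $-n-1$ gives a surjection onto $\bigoplus_i\cH(\HH^iU,\HH^iU)$. We choose the signs in this identification so that $e_U$ goes to $(e_{\HH^iU})_i$. We obtain a surjective chain map
$$\rho:\CC^\tau_\Y(U,U)\to\bigoplus_i\CC_\Y(\HH^iU,\HH^iU),$$
and likewise over $\X$. These maps commute with $f_*$ and with composition by chain maps. Hence the components of $\rho\kappa$ are primitives for the sheaves $\HH^iU$, and those of $\rho h_u$ solve \eqref{h} for the maps $\HH^i(u)$.

The coefficients of $\ker\rho$ have cohomology \eqref{kuenneth} in degrees $q\leq-n-2$, and none elsewhere. So the second line of \eqref{vanishing} gives $\HH^j(\ker\rho)=0$ for $j\geq0$.

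Choose a small $\beta$ such that the components of $\rho\beta$ satisfy \eqref{beta}. Then $f_*\kappa+\xi_U-\zeta_U-\dd\beta$ is a cocycle of degree $1$ in $\ker\rho$, and we can make it zero by changing $\beta$ by an element of $\ker\rho$. Since $\xi_U$ and $\zeta_U$ commute with $u$, equation \eqref{h} now shows that $f_*h_u+\beta u-u\beta$ is a small cocycle of degree $0$. Its image under $\rho$ is a boundary by \eqref{beta}, and $\HH^0(\rho)$ is injective. So it is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Represent $G$ by a bounded complex in $\coh(X)_\Gamma$. The action factors through a finite-dimensional quotient $\Gamma'$, and $c_{G,\Gamma}(\eta)$ is the image of $c_{G,\Gamma'}(\eta)$. So we may assume that $\Gamma$ is finite-dimensional.

Put $U=G(p)$, $\CC_\X=\CC_\X(U,U)$ and $\CC_\Y=\CC_\Y(U,U)$. These are bounded below complexes of $\Gamma$-bimodules. The triangle $G(-d)[1]\to\mathrm Lf^*f_*G\to G$ of \cite[Corollary~11.4]{Huybrechts} gives an exact sequence
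$$\Ext^{n-2}_X(G,G(p+d))\to\Ext^n_X(G,G(p))\xrightarrow{f_*}\Ext^n_Y(f_*G,f_*G(p))\to\Ext^{n-1}_X(G,G(p+d)).$$
So by \eqref{ext}, the assumptions \eqref{II} and \eqref{III} imply
\begin{equation}\label{assumptions}
\HH^j\CC_\X=0\text{ for }j\neq-1,\qquad f_*:\HH^{-1}\CC_\X\xrightarrow{\ \sim\ }\HH^{-1}\CC_\Y.
\end{equation}

Consider the double complex $\Hom_\kk(\Gamma^{\otimes i},\CC^j_\X)$. Its two commuting differentials are $\dd$ and the Hochschild differential $\partial$ of $\Gamma$. Resolving $TU=G[-n-1]$ by the bar resolutions of both $\X$ and $\Gamma$ shows that its total cohomology is $\Ext^*_{\X\otimes\Gamma}(TU,U)$. By Proposition~\ref{dictionary}, the class $c_{G,\Gamma}(\eta)$ is represented up to sign by $\eta_U$, placed in bidegree $(0,2)$. We will construct linear maps $l_i:\Gamma^{\otimes i}\to\CC_\X^{1-i}$ with
\begin{equation}\label{staircase}
\dd l_0=-\eta_U,\qquad\dd l_{i+1}=\partial l_i\quad(i\geq0).
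\end{equation}
They vanish for large $i$. So with suitable signs $\sum\pm l_i$ has total differential $\eta_U$, which contradicts \eqref{I}.

Once $l_0,\dots,l_i$ satisfy \eqref{staircase}, the values of $\partial l_i$ are $\dd$-closed of degree $1-i$. By \eqref{assumptions} we can then find $l_{i+1}$, except possibly when $i=2$.

Let $l_0=\kappa$ be a primitive, and let $l_1(\gamma)=h_\gamma$ for $\gamma$ in a basis of $\Gamma$. Then $\dd l_1=\partial l_0$ is equation \eqref{h}. Choose any $l_2$ with $\dd l_2=\partial l_1$. By Lemma~\ref{inner},
$$f_*l_1=\partial\beta+\dd c$$
for a linear map $c:\Gamma\to\CC_\Y^{-1}$. It follows that $f_*l_2-\partial c$ is $\dd$-closed. Since $f_*$ is surjective on $\HH^{-1}$, we can subtract a $\dd$-closed map from $l_2$ so that $f_*l_2-\partial c$ becomes $\dd$-exact. Then
$$f_*\partial l_2=\partial(f_*l_2-\partial c)$$
is $\dd$-exact. Since $f_*$ is injective on $\HH^{-1}$, the map $\partial l_2$ is $\dd$-exact as well. So $l_3$ exists, and with it all further $l_i$.
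\end{proof}

\subsection{Application: odd dimensional Quadrics}

Let $X=Q\subset Y=\PP^{2k}$ be a smooth quadric with $k\geq2$. Thus $n=2k-1$, $d=2$ and $\omega_Q=\OO_Q(-n)$. As in \cite{Kueng} we take $p=-n-3=-2k-2$. We first find the class $\eta$.

\begin{lemma}\label{class}
We have $\HHH^{n+3}(Y,f_*\OO_Q(p))=0$ and $\HHH^{n+3}(Q,\OO_Q(p))\neq0$.
\end{lemma}
\begin{proof}
Write $\Theta^i_Z$ for the $i$-th exterior power of the tangent bundle of a smooth variety $Z$. The Hochschild-Kostant-Rosenberg theorem \cite{Swan,Yekutieli} gives $\HHH^m(Z,M)\cong\bigoplus_{i+j=m}\HH^j(Z,\Theta^i_Z\otimes M)$.

By Bott vanishing \cite{Bott}, for $t\neq0$ the group $\HH^j(Y,\Omega^a_Y(t))$ is zero unless $j=0$ and $t>a$, or $j=2k$ and $t<a-2k$. For even $s$ this applies to $\Theta^i_Y(s)=\Omega_Y^{2k-i}(2k+1+s)$. Using $0\to\OO_Y(-2)\to\OO_Y\to\OO_Q\to0$ we get, for even $s$,
\begin{equation}\label{bott}
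\HH^j(Q,\Theta^i_Y(s)|_Q)=0\quad\text{unless}\quad(j=0,\ s\geq-i)\quad\text{or}\quad(j=n,\ s<-i-n).
\end{equation}

Let $s=p$ and $i+j=n+3$. If $j=0$ then $\Theta^i_Y=0$, and if $j=n$ then $s=-i-n$. So all these groups vanish, which is the first claim.

For the second, the normal bundle sequence gives
$$0\to\Theta^i_Q(-2i)\to\Theta^i_Y(-2i)|_Q\to\Theta^{i-1}_Q(-2i+2)\to0.$$
For $1\leq i\leq k+1$ the middle term has no $\HH^{i-1}$, by \eqref{bott} and because $k<n$. So the connecting maps are injections
$$\kk=\HH^0(Q,\OO_Q)\hookrightarrow\HH^1(Q,\Theta^1_Q(-2))\hookrightarrow\cdots\hookrightarrow\HH^{k+1}(Q,\Theta^{k+1}_Q(p)).$$
The last group is a summand of $\HHH^{n+3}(Q,\OO_Q(p))$.
\end{proof}

Next we find the object $G$.

\begin{lemma}\label{tilting}
There is a tilting bundle $G$ on $Q$ with $\Ext^i_Q(G,G(m))=0$ for all $i>0$ and $m\geq0$.
\end{lemma}
\begin{proof}
First let $\kk$ be algebraically closed. The spinor bundle $S$ fits into an exact sequence
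$$0\to S\to\OO_Q^{\oplus2^k}\to S(1)\to0$$
by \cite[Theorem~2.8]{Ottaviani}, and $(S,\OO_Q,\dots,\OO_Q(n-1))$ is a full strong exceptional sequence by \cite{Kapranov}. Let $G$ be its direct sum. Then $G^\vee(m)$ has no higher cohomology for $0\leq m\leq n-1$. So $G^\vee$ is $n$-regular in the sense of Castelnuovo and Mumford, and $\Ext^{>0}_Q(G,\OO_Q(m))=0$ for all $m\geq0$. The exact sequence gives $\Ext^{>0}_Q(G,S(m))=0$ for $m\geq0$ by induction on $m$.

In general this bundle is defined over a finite Galois extension of $\kk$, and we let $G$ be its direct image on $Q$. Every Galois conjugate of $S$ is isomorphic to $S$, which is the only exceptional sheaf right orthogonal to $\OO_Q,\dots,\OO_Q(n-1)$. So over $\overline\kk$ the bundle $G$ is a sum of copies of the previous one. Both generation and the vanishing can be checked over $\overline\kk$.
\end{proof}

\begin{theorem}\label{quadric}
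Let $Q\subset\PP^{2k}$ be a smooth quadric with $k\geq2$. Then $\HHH^{2k+2}(Q,\OO_Q(-2k-2))\neq0$, and every nonzero element $\eta$ of this group gives an exact functor
$$\Psi_\eta:\D^b(Q)\to\D^b(\PP^{2k})$$
which is not Fourier-Mukai.
\end{theorem}
\begin{proof}
By Lemma~\ref{class} the group is nonzero and $f_*\eta=0$. Take $G$ from Lemma~\ref{tilting} and $\Gamma=\End_Q(G)$. By Serre duality,
$$\Ext^i_Q(G,G(p))^*\cong\Ext^{n-i}_Q(G,G(3)),\qquad\Ext^i_Q(G,G(p+2))^*\cong\Ext^{n-i}_Q(G,G(1)).$$
Both vanish for $i\neq n$, which gives \eqref{II} and \eqref{III}.

For \eqref{I} we repeat the tilting argument of \cite{RVN,Kueng}. The bundle $G\boxtimes G^\vee$ generates $\D^b(Q\times Q)$ as a thick subcategory \cite[Lemma~3.4.1]{BV}. The functor $K\mapsto\Phi_K(G)$ sends it to the free equivariant object $G\otimes_\kk\Gamma$. Neither object has higher self-extensions, by the K\"unneth formula and by adjunction respectively. Both have endomorphism algebra $\Gamma\otimes\Gamma^\op$, and the functor induces the identity of this algebra. So the functor is fully faithful, and $c_{G,\Gamma}$ is injective.

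Hence Theorem~\ref{main} applies.
\end{proof}

\end{document}
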